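\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\def\ZZ{{\mathbf Z}}
\def\RR{{\mathbf R}}
\def\AAA{{\mathbf A}}
\def\cJ{\mathcal{J}}
\def\cO{\mathcal{O}}
\def\fra{\mathfrak{a}}
\def\frc{\mathfrak{c}}
\def\frm{\mathfrak{m}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[A criterion for divisoriality]{A criterion for a graded sequence of ideals to be divisorial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020\,\emph{Mathematics Subject Classification}.
Primary 14F18; Secondary 13A18, 14B05.}

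\begin{abstract}
We characterize, in terms of multiplier ideals, the graded sequences of ideals
on a smooth variety that are determined by finitely many divisors. The main
point is that gaps between the jumping numbers force finiteness. In particular,
if a graded sequence is defined by valuations of bounded log discrepancy and has
$O(t)$ jumping numbers up to $t$, then finitely many divisorial valuations
suffice to define it.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Throughout this paper, $X$ is a smooth variety over an algebraically closed
field $k$ of characteristic zero. By a theorem of Rees \cite{Rees}, the integral
closures of all the powers of a nonzero ideal on $X$ are cut out by one finite
set of divisors over $X$. Suppose that the powers are replaced by a graded
sequence of ideals $\fra_\bullet$, so that
$\fra_\ell\cdot\fra_m\subseteq\fra_{\ell+m}$ and some $\fra_m$ is nonzero. New
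divisors may then keep appearing as $m$ grows, and one would like to know when
this process stops.

So far the question has mostly been studied for one jumping number at a time.
Answering a question of P\u{a}un, Jonsson and Musta\c{t}\u{a} \cite{JM1} showed
that when $\lct(\fra_\bullet)$ is finite, a sequence of divisors of bounded log
discrepancy computing the thresholds $\lct(\fra_m)$ has only finitely many
distinct terms. They conjectured in \cite{JM2} that in general the valuations
computing an asymptotic jumping number are quasi-monomial. The weak form of this
conjecture for log canonical thresholds is due to Xu \cite{Xu}, and the full
conjecture was recently proved in \cite{BGMSYZ}.

Our goal is to decide when finitely many divisors determine the entire sequence.
Two graded sequences are \emph{equivalent} if they have the same asymptotic
order of vanishing along every divisor over $X$. We call $\fra_\bullet$
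\emph{divisorial} if it is equivalent to a sequence of the form
\begin{equation}\label{eq_div}
\frc_m=\{f\in\cO_X\mid \ord_{E_i}(f)\geq m\alpha_i\ \text{for}\ 1\leq i\leq r\},
\end{equation}
where the $E_i$ are divisors over $X$ and the $\alpha_i$ are positive real
numbers. Symbolic powers of radical ideals are of this form. Note that the
algebra $\bigoplus_m\frc_m$ need not be finitely generated, even for $r=1$ and
$\alpha_1=1$ (see \cite{Kur}).

The criterion involves two conditions. Borrowing a term that \cite{BFJ} uses
for plurisubharmonic weights, we say that $\fra_\bullet$ is \emph{tame}, with
constant $M$, if
\[
\ord_E\cJ(\fra_\bullet^t)\geq (t-M)\cdot\ord_E(\fra_\bullet)
\]
for all $t>0$ and all divisors $E$ over $X$. This means that, up to equivalence,
$\fra_\bullet$ is defined by some set of real valuations of bounded log
discrepancy (see Remark~\ref{rem_tame}). The set may be uncountable, and it may
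contain no divisorial valuation. Next, we say that a subset $S\subseteq\RR$
\emph{has gaps} if there are $\epsilon,L>0$ such that every interval of length
$L$ contains an open interval of length $\epsilon$ disjoint from $S$.

The problem is local, so let $X=\Spec R$. For a nonzero $f\in R$, we put
\[
\lambda(f)=\min\{t\mid f\notin\cJ(\fra_\bullet^t)\}
\quad\text{and}\quad
\nu(f)=\inf_E\frac{\ord_E(f)}{\ord_E(\fra_\bullet)},
\]
where $E$ runs over the divisors with $\ord_E(\fra_\bullet)>0$. Each
$\lambda(f)$ is a jumping number of $\fra_\bullet$. For the powers of an ideal,
$\nu$ is the asymptotic Samuel function. Our main result is as follows.

\medskip
\noindent{\bf Theorem A}.
Let $\fra_\bullet$ be a graded sequence of ideals on $X=\Spec R$, with
$\lct(\fra_\bullet)<\infty$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\fra_\bullet$ is divisorial.
\item[(ii)] $\fra_\bullet$ is tame, and for some nonzero $s\in R$, the set of
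jumping numbers $\{\lambda(sf)\mid f\neq0\}$ has gaps.
\item[(iii)] $\fra_\bullet$ is tame, and the set $\{\nu(f)\mid f\neq0\}$ has gaps.
\item[(iv)] There are positive integers $p$ and $L$ such that every interval of
length $L$ in $\RR_{>0}$ contains a number $t$ with the following property:
\begin{equation}\label{eq_sat}
f^p\in\cJ(\fra_\bullet^{pt})\ \Longrightarrow\ \nu(f)\geq t
\qquad\text{for all nonzero } f\in R.
\end{equation}
\end{enumerate}
Moreover, $\fra_\bullet$ is divisorial with rational coefficients $\alpha_i$ if
and only if there is $p$ such that (\ref{eq_sat}) holds for all positive
integers $t$.
\medskip

The implication (iii)$\Rightarrow$(i) extends the theorem of Rees to sequences
with no finite generation property. Condition (\ref{eq_sat}) is modeled on
Shokurov's asymptotic saturation \cite{Sho}, which corresponds to $p=1$.

An ordinary ideal has $O(t)$ jumping numbers in $[0,t]$. The jumping numbers of
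graded sequences and of plurisubharmonic functions are known to be much less
regular (see \cite{ELSV} and \cite{KS} for examples). For tame sequences, we
show that faster growth is unavoidable outside the divisorial case.

\medskip
\noindent{\bf Corollary B}.
Let $\fra_\bullet$ be a tame graded sequence of ideals on a smooth variety, and
let $N(t)\leq\infty$ be the number of its jumping numbers in $[0,t]$. Either
$\fra_\bullet$ is divisorial, or $N(t)/t\to\infty$ as $t\to\infty$.
\medskip

The idea of the proof is the following. Tameness allows us to write $\nu$ as a
minimum over a compact set of valuations, and we choose a minimal such set
$\partial$. This is the Shilov boundary from the theory of ultrametric normed
algebras (see \cite{EM}). After multiplying by a high power of a suitable
function, one can compute $\lambda$ near any given $v\in\partial$. It follows
that the jumping numbers contain approximate translates of large parts of the
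value semigroup of $v$. A gap therefore forces $v$ to be discrete, and this
leads to the next result.

\medskip
\noindent{\bf Theorem C}.
In the setting of Theorem~A, suppose that $\fra_\bullet$ is tame with constant
$M$. If there are arbitrarily large $t$ such that $(t,t+\epsilon)$ contains no
jumping number of $\fra_\bullet$, then for every nonzero $f$, the infimum
defining $\nu(f)$ is achieved by a divisor of log discrepancy at most
$M/\epsilon$.
\medskip

As in \cite{JM1}, it remains to pass from bounded log discrepancy to finiteness.
Each isolated point of $\partial$ contributes an approximate arithmetic
progression of jumping numbers. If $\partial$ were infinite, these progressions
would have infinitely many different steps, and together they would fill every
gap in some long interval.

We collect the facts that we need about valuations in \S\ref{prelim}.
Theorem~C is proved in \S\ref{boundary}. The proofs of Theorem~A and
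Corollary~B are in \S\ref{main_section}, which ends with two examples showing
the role of the hypotheses.

\section{Graded sequences and valuations}\label{prelim}

We refer to \cite[\S11]{Laz} for asymptotic multiplier ideals, and to \cite{JM2}
for valuation spaces. Unless stated otherwise, from now on $X=\Spec R$ is
affine, and all the elements of $R$ that we consider are nonzero.

Let $\Val_X$ be the set of real valuations of the function field of $X$ that are
trivial on $k$ and nonnegative on $R$, with the topology of pointwise
convergence. The log discrepancy function $A=A_X\colon\Val_X\to[0,\infty]$ is
homogeneous and lower semicontinuous. If $Y\to X$ is proper and birational, with
$Y$ smooth, then
\begin{equation}\label{eq_change}
A_X(v)=A_Y(v)+v(K_{Y/X}),
\end{equation}
and $A_Y(\ord_E)=1$ for a prime divisor $E$ on $Y$ (see \cite[\S5]{JM2}). We
write $A(E)$ for $A_X(\ord_E)$.

Given a graded sequence $\fra_\bullet$, put $v(\fra_\bullet)=\inf_m v(\fra_m)/m$.
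We assume that $\lct(\fra_\bullet)=\lambda(1)$ is finite. Equivalently,
$\ord_E(\fra_\bullet)>0$ for some $E$. We have $f\in\cJ(\fra_\bullet^t)$ if and
only if $t<\lambda(f)$, and
\begin{equation}\label{eq_lambda}
\lambda(f)=\inf_{v(\fra_\bullet)>0}\frac{v(f)+A(v)}{v(\fra_\bullet)}.
\end{equation}
This infimum is the same whether one uses all valuations or only the divisorial
ones (see \cite[\S2 and Corollary~6.9]{JM2}). In particular, equivalent
sequences have the same multiplier ideals. The definition of $\nu$ and
(\ref{eq_lambda}) give
\begin{equation}\label{eq_basic}
\nu(f^n)=n\nu(f),\qquad \lambda(fg)\geq\lambda(f)+\nu(g),\qquad
\nu(f)\geq m\ \text{ for } f\in\fra_m.
\end{equation}
Note also that $\fra_\bullet$ is tame with constant $M$ if and only if
\begin{equation}\label{eq_tame}
\lambda(f)\leq\nu(f)+M\quad\text{for all } f.
\end{equation}

\begin{lemma}\label{lem_div}
The sequence $\fra_\bullet$ is equivalent to the sequence $\frc_\bullet$ in
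\eqref{eq_div} if and only if $\nu=\min_i\ord_{E_i}/\alpha_i$. In this case we
also have $\nu=\min_i\ord_{E_i}/\ord_{E_i}(\fra_\bullet)$.
\end{lemma}

\begin{proof}
Put $\mu=\min_i\ord_{E_i}/\alpha_i$. If $\nu=\mu$, then $\fra_m\subseteq\frc_m$,
and $\ord_E(\frc_m)\geq m\ord_E(\fra_\bullet)$ for every $E$. Hence the two
sequences are equivalent.

Conversely, suppose that they are equivalent. Since
$f^n\in\frc_{\lfloor n\mu(f)\rfloor}$ for all $n$, we have $\nu\geq\mu$. Since
$\ord_{E_i}(\fra_\bullet)=\ord_{E_i}(\frc_\bullet)\geq\alpha_i$, we also have
$\nu\leq\min_i\ord_{E_i}/\ord_{E_i}(\fra_\bullet)\leq\mu$.
\end{proof}

For $C>0$, consider
\[
K_C=\{v\in\Val_X\mid A(v)\leq C\ \text{and}\ v(f)\geq\nu(f)\ \text{for all } f\in R\}.
\]
Every $v\in K_C$ satisfies $v(\fra_\bullet)\geq1$, and in particular it is
nontrivial. On $K_C$ we have $v(f)\leq C/\lct(f)$, so a pointwise limit of
elements of $K_C$ is again a valuation. By Tychonoff's theorem and the lower
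semicontinuity of $A$, the set $K_C$ is compact.

\begin{proposition}\label{prop_min}
If $\fra_\bullet$ is tame with constant $M$, then
\[
\lambda(f)=\min_{v\in K_M}\big(v(f)+A(v)\big)
\quad\text{and}\quad
\nu(f)=\min_{v\in K_M}v(f).
\]
\end{proposition}

\begin{proof}
By (\ref{eq_lambda}), we have $v(f)+A(v)\geq\lambda(f)$ on every $K_C$. For
$C=\lambda(f)+1$, the set $K_C$ contains valuations of the form
$\ord_E/\ord_E(\fra_\bullet)$ that come arbitrarily close to equality. By
compactness and lower semicontinuity, equality holds for some $v\in K_C$. For
this valuation we have
\[
A(v)=\lambda(f)-v(f)\leq\lambda(f)-\nu(f)\leq M,
\]
which proves the first formula. Applying it to $f^n$, we find $v_n\in K_M$ with
$nv_n(f)\leq\lambda(f^n)\leq n\nu(f)+M$. The second formula follows by
compactness.
\end{proof}

\begin{remark}\label{rem_tame}
Suppose that $\fra_m=\{f\mid v(f)\geq m\text{ for all }v\in\Sigma\}$, where
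$\Sigma\subseteq\Val_X$ and $A\leq M$ on $\Sigma$. As in the proof of
Lemma~\ref{lem_div}, we have $\nu(f)\geq\inf_{v\in\Sigma}v(f)$, while
(\ref{eq_lambda}) gives $\lambda(f)\leq\inf_{v\in\Sigma}v(f)+M$. Hence
$\fra_\bullet$ is tame. In particular, divisorial sequences are tame.
Conversely, Proposition~\ref{prop_min} shows that a tame sequence is equivalent
to the one defined in this way by $\Sigma=K_M$. The ideals
$\{f\mid\nu(f)\geq m\}$ so obtained form the saturation of $\fra_\bullet$,
studied in the local setting in \cite{BLQ}.
\end{remark}

\section{Localization on the boundary}\label{boundary}

In this section $\fra_\bullet$ is tame with constant $M$, and $K=K_M$. In order
to treat $\nu$ and $\lambda$ together, we let $\theta$ denote either the
function $\nu$, or the function $f\mapsto\lambda(sf)$ for a fixed $s\in R$. By
Proposition~\ref{prop_min}, we have
\begin{equation}\label{eq_theta}
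\theta(f)=\min_{v\in K}\big(v(f)+B(v)\big),
\end{equation}
where $B=0$ in the first case and $B(v)=v(s)+A(v)$ in the second. In both cases
$B$ is bounded and lower semicontinuous on $K$. We denote by $S$ the set of
values of $\theta$.

A \emph{boundary} is a closed subset $F\subseteq K$ such that
$\nu(f)=\min_{v\in F}v(f)$ for all $f$. The set $K$ is a boundary, and by
compactness so is the intersection of any chain of boundaries. By Zorn's lemma
there is a minimal boundary. We fix one, and denote it by $\partial$. Our aim is
to prove the following version of Theorem~C.

\begin{theorem}\label{thm_discrete}
Suppose that $S\cap(t,t+\epsilon)=\emptyset$ for arbitrarily large $t$. Then
every $v\in\partial$ has the form $v=\gamma\cdot\ord_E$, for a divisor $E$ over
$X$, with
\[
\epsilon\leq\gamma\leq M\quad\text{and}\quad A(E)\leq M/\epsilon.
\]
\end{theorem}

For $c\in R$, let $Z(c)=\{v\in K\mid v(c)=\nu(c)\}$. This is a compact set that
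meets $\partial$. We first show that multiplication by powers of $c$
concentrates the minimum in (\ref{eq_theta}) on $Z(c)$.

\begin{lemma}\label{lem_limit}
For all $c,h\in R$, we have
\[
\lim_{N\to\infty}\big(\theta(c^Nh)-N\nu(c)\big)
=\min_{v\in Z(c)}\big(v(h)+B(v)\big).
\]
\end{lemma}

\begin{proof}
The $N$th term on the left is the minimum on $K$ of the function
\[
F_N(v)=N\big(v(c)-\nu(c)\big)+v(h)+B(v).
\]
These functions increase with $N$, and they all equal $v(h)+B(v)$ on $Z(c)$. The
limit $\ell$ therefore exists, and it is at most the right-hand side. The sets
$\{F_N\leq\ell\}$ are nonempty, compact, and decreasing. Any point $v$ of their
intersection lies in $Z(c)$ and satisfies $v(h)+B(v)\leq\ell$.
\end{proof}

The minimality of $\partial$ lets us make $Z(c)\cap\partial$ small. However, the
valuations computing jumping numbers need not lie on $\partial$, so we have to
control all of $Z(c)$. Note that $\eta=0$ is allowed in the next lemma.

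\begin{lemma}\label{lem_peak}
Let $U$ be a nonempty open subset of $\partial$, and let $g_1,\ldots,g_r\in R$.
Suppose that $x_1,\ldots,x_r,\eta\geq0$ are such that $|v(g_i)-x_i|\leq\eta$ for
all $v\in U$ and all $i$. Then there is a multiple $c$ of $g_1\cdots g_r$ such
that $Z(c)\cap\partial\subseteq U$ and
\[
|w(g_i)-x_i|\leq(2r+1)\eta\quad\text{for all } w\in Z(c)\text{ and all } i.
\]
\end{lemma}

\begin{proof}
The compact set $\partial\smallsetminus U$ is not a boundary. Hence there are
$b\in R$ and $\delta>0$ with $v(b)\geq\nu(b)+\delta$ on
$\partial\smallsetminus U$ (if this set is empty, take $b=1$). Choose an integer
$n$ with $n\delta>x_i+\eta$ for all $i$, and put
\[
c=b^{(r+1)n}g_1\cdots g_r.
\]
There is a point of $\partial$ at which $v(b)=\nu(b)$, and it must lie in $U$.
Evaluating at this point gives
\begin{equation}\label{eq_peak}
\nu(c)\leq(r+1)n\nu(b)+\sum_i(x_i+\eta).
\end{equation}
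On $\partial\smallsetminus U$ we have $v(c)\geq(r+1)n(\nu(b)+\delta)$, which is
strictly larger. Thus $Z(c)\cap\partial\subseteq U$.

The inequality $v(b^ng_i)\geq n\nu(b)+x_i-\eta$ holds on $U$ by hypothesis, and
on $\partial\smallsetminus U$ by the choice of $n$. Since $\partial$ is a
boundary, it holds with $\nu$ in place of $v$, and therefore for every $w\in K$.
In other words, for $w\in K$ the numbers
\[
e=n\big(w(b)-\nu(b)\big)\quad\text{and}\quad u_i=e+w(g_i)-x_i+\eta
\]
are all nonnegative. If $w\in Z(c)$, then (\ref{eq_peak}) says that
$e+\sum_iu_i\leq2r\eta$. Since $w(g_i)-x_i=u_i-e-\eta$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_discrete}]
Let $v\in\partial$, and suppose that there are $g_1,g_2\in R$ with
$0<v(g_1/g_2)<\epsilon$. We apply Lemma~\ref{lem_peak} with $x_i=v(g_i)$, with
$\eta$ small, and with $U$ a small neighborhood of $v$. This gives $c\in R$ and
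$0<\rho_1\leq\rho_2<\epsilon$ such that
\[
\rho_1\leq w(g_1/g_2)\leq\rho_2\quad\text{for all } w\in Z(c).
\]
Since $g_1$ divides $c$, we have $\nu(c)>0$. Choose an integer $J$ with
$J\rho_1>\nu(c)$, and for $0\leq j\leq J$ put
\[
h_j=g_1^jg_2^{J-j}\quad\text{and}\quad
b_j=\min_{w\in Z(c)}\big(w(h_j)+B(w)\big).
\]
We have $\rho_1\leq b_{j+1}-b_j\leq\rho_2$, and therefore $b_J-b_0>\nu(c)$. It
follows that every closed interval of length $\rho_2$ in $[b_0,\infty)$ contains
one of the numbers $N\nu(c)+b_j$, with $N\geq0$ and $0\leq j\leq J$. By
Lemma~\ref{lem_limit}, the distance from such a number to $S$ tends to zero as
$N\to\infty$. Hence $(t,t+\epsilon)$ meets $S$ for all large $t$, contrary to
our hypothesis.

The value group of $v$ is thus $\gamma\ZZ$ for some $\gamma\geq\epsilon$. Put
$w=v/\gamma$. If the center of $w$ has codimension at least two, we shrink $X$
so that this center is smooth, and blow it up. By (\ref{eq_change}), this lowers
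the log discrepancy of $w$ by at least one. Since $A(w)$ is finite, after
finitely many such steps the center is a divisor $E$, and then $w=\ord_E$. The
remaining bounds follow from $\gamma\leq\gamma A(E)=A(v)\leq M$.
\end{proof}

Theorem~C follows by taking $\theta=\lambda$. Indeed, given $f$, choose
$v=\gamma\ord_E\in\partial$ with $v(f)=\nu(f)$. Since $v(\fra_\bullet)\geq1$, we
have $\ord_E(f)/\ord_E(\fra_\bullet)\leq v(f)=\nu(f)$.

At an isolated point of $\partial$, the localization is exact.

\begin{proposition}\label{prop_progression}
Let $v$ be an isolated point of $\partial$, with value group $\gamma\ZZ$, and let
$\eta>0$. There is $b\in[B(v)-\eta,B(v)]$, and there are $f_n\in R$ for all
large integers $n$, such that
\[
v(f_n)=n\gamma\quad\text{and}\quad\lim_{n\to\infty}\big(\theta(f_n)-n\gamma\big)=b.
\]
\end{proposition}

\begin{proof}
Choose $g_1,\ldots,g_r\in R$ whose values generate the group $\gamma\ZZ$. Since
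$B$ is lower semicontinuous, after enlarging this list we may assume that
$B(w)\geq B(v)-\eta$ for every $w\in K$ that agrees with $v$ on all the $g_i$.
Apply Lemma~\ref{lem_peak} with $U=\{v\}$, with $x_i=v(g_i)$, and with error
zero. We obtain $c$ such that $v\in Z(c)$, $v(c)>0$, and every $w\in Z(c)$
agrees with $v$ on the $g_i$. Put $b=\min_{Z(c)}B$. If $h$ is a monomial in the
$g_i$, then Lemma~\ref{lem_limit} gives
\[
\lim_{N\to\infty}\big(\theta(c^Nh)-v(c^Nh)\big)=b.
\]
The values of finitely many such monomials represent all the classes in the
finite group $\gamma\ZZ/v(c)\ZZ$. For large $n$ we can therefore take
$f_n=c^Nh$, with $h$ in this finite set.
\end{proof}

\section{The main result}\label{main_section}

We keep the notation and the assumptions of \S\ref{boundary}. Say that a subset
$S\subseteq\RR_{\geq0}$ has \emph{finite lower density} if
$\liminf_{t\to\infty}\#(S\cap[0,t])/t<\infty$. Both Theorem~A and Corollary~B
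rest on the following statement.

\begin{theorem}\label{thm_main}
If $S$ has gaps, or if it has finite lower density, then $\partial$ is a finite
set of divisorial valuations. In particular, $\fra_\bullet$ is divisorial.
\end{theorem}

We need an elementary fact about arithmetic progressions.

\begin{lemma}\label{lem_fill}
Let $S\subseteq\RR_{\geq0}$, and let $\Gamma\subseteq[\epsilon,M]$ be an
infinite set, where $\epsilon>0$. Suppose that for each $\gamma\in\Gamma$ there
is $b_\gamma\in\RR$ such that the distance from $b_\gamma+n\gamma$ to $S$ tends
to zero as $n\to\infty$. Then $S$ has neither gaps nor finite lower density.
\end{lemma}

\begin{proof}
Fix an accumulation point $\gamma_0$ of $\Gamma$ and a positive integer $q$. For
$\gamma_i\in\Gamma$, we write $b_i=b_{\gamma_i}$ and $P_i=b_i+\gamma_i\ZZ$.

Given $L>0$, choose $\gamma_1,\ldots,\gamma_q\in\Gamma$ such that the numbers
$\delta_i=1/\gamma_i-1/\gamma_0$ are nonzero and satisfy $|\delta_1|\leq1/(qL)$
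and $|\delta_{i+1}|\leq|\delta_i|/(2q)$. The set
\[
T_i=\{x\in\RR\mid\delta_ix-b_i/\gamma_i\in[i/q,(i+1)/q]+\ZZ\}
\]
is a union of intervals of length $1/(q|\delta_i|)$, repeated with period
$1/|\delta_i|$. Each of the intervals of $T_{i+1}$ has length at least
$2/|\delta_i|$, so it contains one of the intervals of $T_i$. Hence
$T_1\cap\cdots\cap T_q$ contains intervals $I$ of length $L$ arbitrarily far to
the right. Given $x\in I$, choose $i$ with $x/\gamma_0+i/q\in[-1/q,0]+\ZZ$. Then
\[
\frac{x-b_i}{\gamma_i}=\frac{x}{\gamma_0}+\delta_ix-\frac{b_i}{\gamma_i}
\in[-1/q,1/q]+\ZZ,
\]
so $x$ is within $M/q$ of $P_i$. If $I$ is far enough to the right, every point
of $I$ is thus within $2M/q$ of $S$. Since $q$ and $L$ are arbitrary, $S$ does
not have gaps.

For the second assertion, put $\eta=\epsilon/(6q)$, and choose instead distinct
$\gamma_1,\ldots,\gamma_q\in\Gamma$ within $\eta$ of each other. Let $i\neq j$
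and $d=|\gamma_i-\gamma_j|$. Modulo $\gamma_j$, the points $b_i+n\gamma_i$ move
around the circle in steps of size $d$. In $N$ steps they make $Nd/\gamma_j+O(1)$
turns, and on each turn at most $2\eta/d+1$ of them are within $\eta$ of $P_j$.
The asymptotic proportion of such points is therefore at most
$(2\eta+d)/\gamma_j\leq1/(2q)$. Consequently, asymptotically at least half of
the points of $P_i$ are at distance more than $\eta$ from all the other $P_j$.
Far enough to the right, these points are close to distinct elements of $S$.
Summing over $i$ gives $\liminf\#(S\cap[0,t])/t\geq q/(2M)$, and $q$ is
arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Under either hypothesis, Theorem~\ref{thm_discrete} applies for some
$\epsilon>0$. (If $\#(S\cap[0,t])\leq Ct$, then $[t/2,t]$ contains an open
interval of length $t/(2Ct+2)$ disjoint from $S$.) We can thus write each
$v\in\partial$ as $\gamma_v\ord_{E_v}$, with $\gamma_v\in[\epsilon,M]$ and
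$A(E_v)\leq M/\epsilon$.

We first describe $\partial$ near a point $v_0$. Choose a smooth model $Y\to X$
on which $E_0=E_{v_0}$ is a divisor, and an affine open subset
$\Spec R'\subseteq Y$ that meets $E_0$ and on which $E_0$ is defined by one
equation $z$. Let $y_1,\ldots,y_\ell$ generate $R'$ over $k$, and consider the
open neighborhood
\[
U(v_0)=\{v\in\partial\mid v(z)>0\ \text{and}\ v(y_j)>-\epsilon\ \text{for all } j\}
\]
of $v_0$. Let $v\in U(v_0)$. Since $v$ takes values in $\gamma_v\ZZ$, we have
$v(y_j)\geq0$ for all $j$. Hence $v$ is nonnegative on $R'$, and its center on
$Y$ lies in $E_0$. This implies that
\begin{equation}\label{eq_dom}
v(f)\geq v(z)\cdot\ord_{E_0}(f)\quad\text{for all } f\in R.
\end{equation}
If in addition $E_v\neq E_0$, then the center of $v$ on $Y$ has codimension at
least two, and (\ref{eq_change}) gives
\begin{equation}\label{eq_grow}
A(E_v)\geq2+\ord_{E_0}(K_{Y/X})>A(E_0).
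\end{equation}

We claim that the isolated points are dense in $\partial$. Let $W$ be a nonempty
open subset of $\partial$, and choose $v_0\in W$ for which the integer
$A(E_{v_0})$ is maximal. By (\ref{eq_grow}), the open set $U=W\cap U(v_0)$
consists of multiples of $v_0$. The multiples of $v_0$ in $\partial$ form a
compact set, so there is a smallest one, say $v_1$. Then
$(\partial\smallsetminus U)\cup\{v_1\}$ is a boundary. By minimality we have
$U=\{v_1\}$, which proves the claim.

Let $\Gamma$ be the set of all $\gamma_v$, with $v$ isolated in $\partial$. By
Proposition~\ref{prop_progression} and Lemma~\ref{lem_fill}, the set $\Gamma$ is
finite. Hence $\Lambda=\bigcup_{\gamma\in\Gamma}\gamma\ZZ$ is a closed discrete
subset of $\RR$.

Now let $v_0\in\partial$ be arbitrary, and let $z$ be as above. The continuous
function $v\mapsto v(z)$ takes values in $\Lambda$ on a dense subset of
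$\partial$, so it is locally constant. Therefore
\[
U=\{v\in U(v_0)\mid v(z)=\gamma_{v_0}\}
\]
is an open neighborhood of $v_0$. By (\ref{eq_dom}), every $v\in U$ satisfies
$v\geq v_0$ on $R$. Hence $(\partial\smallsetminus U)\cup\{v_0\}$ is a boundary,
and $U=\{v_0\}$. We have shown that the compact space $\partial$ is discrete, so
it is finite. The last assertion of the theorem follows from
Lemma~\ref{lem_div}.
\end{proof}

\begin{proof}[Proof of Theorem~A]
By Theorem~\ref{thm_main}, each of (ii) and (iii) implies (i). If (i) holds,
then $\fra_\bullet$ is tame by Remark~\ref{rem_tame}, and by
Lemma~\ref{lem_div} the values of $\nu$ lie in
$\bigcup_i\alpha_i^{-1}\ZZ$. This set has gaps, so (i) implies (iii).

Let us show that (iii) implies (ii). Suppose that the values of $\nu$ have gaps
of length $\epsilon$, and let $\eta=\epsilon/8$. We know that $\partial$
consists of finitely many valuations $v=\gamma_v\ord_{E_v}$. Note that
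$A(v)\in\gamma_v\ZZ$. We apply Proposition~\ref{prop_progression} with
$\theta=\lambda$. For every $v\in\partial$ and every large integer $n_v$, it
gives $s_v\in R$ with
\[
v(s_v)+A(v)=n_v\gamma_v\quad\text{and}\quad\lambda(s_v)\geq n_v\gamma_v-2\eta.
\]
By Dirichlet's approximation theorem, we can choose the $n_v$ and a real number
$C$ such that $|n_v\gamma_v-C|<\eta$ for all $v\in\partial$. Let $s$ be a general
$k$-linear combination of the $s_v$. Then $v(s)\leq v(s_v)$ for every
$v\in\partial$, and $\lambda(s)\geq\min_v\lambda(s_v)\geq C-3\eta$. Using
(\ref{eq_basic}) and Proposition~\ref{prop_min}, we get
\[
\nu(f)+C-3\eta\leq\lambda(sf)\leq\min_{v\in\partial}\big(v(sf)+A(v)\big)
\leq\nu(f)+C+\eta
\]
for all $f$. Hence the numbers $\lambda(sf)$ have gaps, of length $\epsilon/2$.

Next, (iii) implies (iv). Choose $p\geq M/\epsilon$, and let $t$ be such that
$\nu$ takes no value in $(t-\epsilon,t)$. If $f^p\in\cJ(\fra_\bullet^{pt})$, then
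$pt<\lambda(f^p)\leq p\nu(f)+M$. Thus $\nu(f)>t-\epsilon$, and so $\nu(f)\geq t$.

Suppose now that (iv) holds, and put $\epsilon=\lambda(1)/p>0$. Let $t$ satisfy
(\ref{eq_sat}). If $\nu(f)>t-\epsilon$, then
$\lambda(f^p)\geq\lambda(1)+p\nu(f)>pt$, and hence $\nu(f)\geq t$. Therefore
$\nu$ takes no value in $(t-\epsilon,t)$, and its values have gaps. To check
tameness, given $f$, choose $t$ satisfying (\ref{eq_sat}) with
$\nu(f)<t\leq\nu(f)+L$. Then $f^p\notin\cJ(\fra_\bullet^{pt})$, so
\[
\lambda(f)+(p-1)\nu(f)\leq\lambda(f^p)\leq pt\leq p\nu(f)+pL.
\]
This is (\ref{eq_tame}) with $M=pL$, and we have proved (iii).

Finally, we consider rationality. If the $\alpha_i$ are rational, then $\nu$
takes values in $\frac1d\ZZ$ for some $d$. The argument for
(iii)$\Rightarrow$(iv), with $\epsilon=1/d$, gives (\ref{eq_sat}) for all
positive integers $t$. Conversely, suppose that (\ref{eq_sat}) holds for all
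positive integers $t$. Then (iv) holds, and we have just seen that the values of
$\nu$ avoid a fixed open interval modulo $\ZZ$. If some $\gamma_v$, with
$v\in\partial$, were irrational, then Proposition~\ref{prop_progression} with
$\theta=\nu$ would show that these values are dense modulo $\ZZ$. Hence the
coefficients $1/\gamma_v$ are rational.
\end{proof}

\begin{proof}[Proof of Corollary~B]
Here $X$ need not be affine. Suppose that $\liminf N(t)/t<\infty$, and cover $X$
by finitely many affine open subsets $X_j$. The restriction of $\fra_\bullet$ to
$X_j$ is tame, and its jumping numbers are among those of $\fra_\bullet$. By
Theorem~\ref{thm_main} and Lemma~\ref{lem_div}, its function $\nu$ is the
minimum of $\ord_E/\ord_E(\fra_\bullet)$ over a finite set $\Sigma_j$ of
divisors. (We take $\Sigma_j$ empty if the restriction has infinite log
canonical threshold.) Define $\frc_\bullet$ as in (\ref{eq_div}), using the
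divisors $E\in\bigcup_j\Sigma_j$ and the coefficients $\ord_E(\fra_\bullet)$.
Then $\fra_m\subseteq\frc_m$. For any divisor $F$ over $X$, working on an $X_j$
that meets its center gives $\ord_F(\frc_m)\geq m\ord_F(\fra_\bullet)$. Hence
$\fra_\bullet$ and $\frc_\bullet$ are equivalent.
\end{proof}

In the two examples below, $X=\AAA^2$ has coordinates $x,y$, and $\frm_\ell$ is
the ideal of the point $p_\ell=(\ell,0)$, for $\ell\geq1$.

\begin{example}\label{ex_tame}
Tameness cannot be omitted in Theorem~A or Corollary~B. Let
$\fra_m=\bigcap_\ell\frm_\ell^{\lceil m/\ell\rceil}$. For every $n$, this ideal
contains $y^{\lceil m/n\rceil}\prod_{\ell<n}\frm_\ell^{\lceil m/\ell\rceil}$. It
follows that $\ord_E(\fra_\bullet)=\ord_E(\frm_\ell)/\ell$ if $E$ has center
$p_\ell$, and that $\ord_E(\fra_\bullet)=0$ for all other divisors. Hence
\[
\nu(f)=\min_\ell\ \ell\cdot\ord_{p_\ell}(f)\quad\text{and}\quad
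\lambda(f)=\min_\ell\ \ell\cdot(\ord_{p_\ell}(f)+2)
\]
are always integers. However, $\fra_\bullet$ is not divisorial, since each point
$p_\ell$ would require its own divisor.
\end{example}

\begin{example}
The hypothesis of Theorem~C does not imply finiteness. Let
$\alpha_\ell=1+10^{-\ell}$, and
\[
\fra_m=\bigcap_\ell\frm_\ell^{\lceil m\alpha_\ell\rceil}
=y^m\cdot\bigcap_\ell\frm_\ell^{\lceil m/10^{\ell}\rceil}.
\]
This sequence is tame by Remark~\ref{rem_tame}. Arguing as in
Example~\ref{ex_tame}, we find that
$\ord_E(\fra_\bullet)=\ord_E(y)+\sum_\ell10^{-\ell}\ord_E(\frm_\ell)$. The
numbers $\lambda(f)$ therefore lie in $\ZZ\cup\bigcup_\ell\alpha_\ell^{-1}\ZZ$,
and this set misses the interval $(10^n,10^n+\frac12)$ for every $n\geq1$. On
the other hand, a divisorial sequence on a surface is given by a divisor on that
surface away from finitely many points. If $\fra_\bullet$ were divisorial, we
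would thus have $\ord_{p_\ell}(\fra_\bullet)=1$ for large $\ell$, which is false.
\end{example}

\begin{remark}
Our arguments leave two points open. We have not shown that one can always take
$s=1$ in Theorem~A(ii). We also do not know whether tameness is needed in
Corollary~B when all the $\fra_m$ are primary to one maximal ideal.
\end{remark}

\end{document}
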